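# (1+ε)-Approximate Sketching for Symmetric Norm Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

We give $(1+\varepsilon)$-approximate sketches for $n\times d$ regression under an arbitrary symmetric norm, answering a question of Song, Wang, Yang, Zhang and Zhong (2019). Their algorithm has approximation factor $\mu\sqrt d\,\mathrm{polylog}(n)$, where $\mu$ is, up to logarithms, the parameter that governs the streaming complexity of the norm. We obtain $1+\varepsilon$ in one pass and in time $O(\mathrm{nnz})+\mathrm{poly}(\mu d\log(n)/\varepsilon)$. We also determine what it costs to keep the sketched problem convex. For constant $\mu$ and $d$, the best approximation factor with $r\ge\mathrm{polylog}(n)$ rows is $\Theta(1+\log n/\log^2 r)$. Thus $2^{\Theta(\sqrt{\log n})}$ rows are necessary and sufficient for a constant factor, whereas polylogarithmically many suffice for $\ell_1$. Finally, a sampling variant runs in near input sparsity time for every symmetric norm that is not within a factor $\mathrm{poly}(d\log(n)/\varepsilon)$ of a multiple of $\ell_\infty$.

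## 1 Introduction

We study the problem of minimizing $\|X\beta-Y\|$ over $\beta\in\mathbb R^d$, where $X\in\mathbb R^{n\times d}$, $Y\in\mathbb R^n$ and $n\gg d$. The norm is *symmetric*: it is invariant under permutations and sign changes of the coordinates. Examples are the $\ell_p$ norms, Orlicz norms, the sum of the $k$ largest absolute values, ordered weighted norms, and all sums and maxima of these. In general such a loss is not a sum over the data points, since the contribution of a residual depends on its rank among the others.

An *oblivious sketch* is a random matrix $S\in\mathbb R^{r\times n}$ drawn without looking at the data. The product $S[X,Y]$ can be maintained under additive updates in a turnstile stream, and it can be summed across servers. The usual way to use it has two steps.

1. Compute $S[X,Y]$.
2. Minimize $N(SX\beta-SY)$ for a suitable estimator $N$ on $\mathbb R^r$.

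We want $r$ to be small and the approximation factor to be close to one. Preferably $N$ is a seminorm, so that the second step is again a convex regression problem.

Song et al. (2019) gave the first input sparsity time algorithm for general symmetric norms, and asked whether a $(1+\varepsilon)$-approximation is possible. Munteanu, Omlor and Woodruff (2023) reached this accuracy for $\ell_1$ and logistic regression by controlling the overlap between the levels of their sketch. We carry their idea over to all symmetric norms and find out exactly how far it extends.

### 1.1 Our Contributions

Our bounds depend on a parameter $\mu\ge1$ of the norm, see Definition 2.1. It equals $1$ for $\ell_p$ with $p\le2$, $n^{1/2-1/p}$ for $p>2$, and $\sqrt{n/k}$ for the top-$k$ norm.

1. We give an oblivious sketch with a convex estimator that yields a $(1+\varepsilon)$-approximation using $\mu^4(d\log(n)/\varepsilon)^{O(1/\varepsilon)}2^{O(\sqrt{\log(n)/\varepsilon})}$ rows.
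2. We show that a convex estimator on $r$ rows can be forced to lose a factor $\Omega(\log n/\log^2r)$, even for $d=1$ and $\mu\le4$. Our sketch matches this tradeoff.
3. With a non-convex estimator, $\mathrm{poly}(\mu d\log(n)/\varepsilon)$ rows suffice. A $(1+\varepsilon)$-approximate solution can still be found in time polynomial in this size.
4. Without obliviousness, a weighted sample of $\mu^2\,\mathrm{poly}(d\log(n)/\varepsilon)$ rows suffices.

For norms very close to $\ell_\infty$ we have $\mu^2\approx n$, and our results give no speedup. Dependence on $\mu$ is unavoidable for estimating the loss in a stream. We do not know whether it is needed for offline running time.

### 1.2 Related Work

**Symmetric norms.** Błasiok et al. (2017) showed that estimating a symmetric norm in a turnstile stream takes $\mathrm{mmc}^2$ bits, up to factors $\mathrm{poly}(\log(n)/\varepsilon)$. Here mmc is the maximum modulus of concentration, which agrees with $\mu$ up to $O(\sqrt{\log n})$ (Lemma A.1). Repeating their sketch and taking a union bound over a net estimates the loss of every $\beta$. However, this multiplies the update time by about $d$ and gives a non-convex objective.

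Andoni et al. (2018) constructed subspace embeddings for Orlicz norms. Song et al. (2019) obtained $1+\varepsilon$ for Orlicz norms of at most quadratic growth by sampling. For general symmetric norms they obtained $\sqrt d\cdot\mathrm{mmc}\cdot\mathrm{polylog}(n)$, which is the best factor in input sparsity time that we know of.

**Sketches with several levels.** Subsampling at geometric rates to expose different weight classes goes back to Indyk and Woodruff (2005). Verbin and Zhang (2012) used it for $\ell_1$-sums of norms. Clarkson and Woodruff (2015) used it for $M$-estimators, where they kept only the largest buckets of each level. Randomly shifted level boundaries appear in Li, Woodruff and Yasuda (2021) and in Munteanu et al. (2023). Our analysis follows the latter.

**Lower bounds.** Wang and Woodruff (2022) proved lower bounds for oblivious $\ell_p$ subspace embeddings. They observed that preserving dense vectors forces large columns, which sparse vectors then hit. We use this observation for an arbitrary norm on the sketch space.

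**Sampling.** Strong results are known for losses that are sums over rows (Musco et al., 2022; Jambulapati et al., 2024), including in turnstile streams (Munteanu and Omlor, 2024). Our sampling variant measures leverage against uniform subsamples, as in Cohen et al. (2015). Clarkson and Woodruff (2015) and Musco et al. (2022) use related ideas for $M$-estimators.

### 1.3 Our Techniques

Munteanu et al. (2023) assign to each level an interval of weight classes that it represents accurately, and a larger interval on which it contributes at all. They widen the first interval until the two almost coincide. After a random shift, each class is then rarely counted twice. This bounds the expected dilation of a loss that is a sum.

A symmetric norm may be a maximum over many scales, and a random shift will usually be bad for some of them. We therefore estimate the sum of the $k$ largest entries for all $k$ at once, which controls every symmetric norm by Ky Fan dominance. We average over all shifts instead of drawing one, which preserves convexity. We also use a level only for values of $k$ far beyond the ranks that it counts twice. With levels spaced by a factor $2^\lambda$, only $O(1+\log(n)/\lambda)$ heavy-tailed sums then need to be controlled, and each enters with weight $1/\lambda$. This gives the term $\log n/\lambda^2$.

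The lower bound shows that this term is necessary. A symmetric norm with constant $\mu$ can behave like the maximum of $\Theta(\log n/\log r)$ separate $\ell_1$ norms. A convex estimator dilates each of them by a factor $A$ with probability $\Omega(1/(A\log r))$, and it has to pay for the worst one.

## 2 Preliminaries and Main Results

Logarithms are binary and $n\ge4$. We set $L=\lceil\log n\rceil$, $H=\lfloor\log n\rfloor$ and $D=d+1$. The letter $C$ denotes sufficiently large absolute constants. Let $E$ be the column span of $[X,Y]$, and let nnz be the number of non-zero entries of this matrix.

For a vector $z$, let $z_1^*\ge z_2^*\ge\dots$ be its sorted absolute values, padded with zeros. For real $t,k>0$ put
$$z^*(t)=z^*_{\lceil t\rceil},\qquad T_k(z)=\int_0^kz^*(t)\,dt .$$
Each $T_k$ is a norm. Let $\mathbf 1_k$ be the vector of $k$ ones followed by zeros, and put $\varphi(k)=\|\mathbf 1_k\|$.

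**Definition 2.1.** A symmetric norm on $\mathbb R^n$ is *$\mu$-bounded* if
$$\frac{\varphi(k)}{\sqrt k}\le\mu\,\frac{\varphi(k')}{\sqrt{k'}}\qquad\text{for all }1\le k\le k'\le n.$$

**Definition 2.2.** Let $z^\circ$ be an optimal residual. A pair $(S,N)$ is a *convex weak $(\alpha,\varepsilon)$-sketch* if $N$ is a seminorm, $N(Sz)\ge(1-\varepsilon)\|z\|$ for all $z\in E$, and $N(Sz^\circ)\le\alpha\|z^\circ\|$.

Every minimizer of $N(SX\beta-SY)$ is then an $\alpha/(1-\varepsilon)$-approximate solution.

We count arithmetic operations and treat hash functions as fully random. The norm is given by a unit cost oracle for step vectors, which are specified by $O(L/\varepsilon)$ values and their multiplicities when we work at accuracy $\varepsilon$. Throughout, $0<\varepsilon\le1/4$.

For convex estimators we have the following tradeoff.

**Theorem 1.** For every integer $\lambda\ge1$ there is a distribution over matrices $S\in\{0,\pm1\}^{r\times n}$ with $r=\mu^4(2^\lambda dL/\varepsilon)^{O(1)}$, such that $S[X,Y]$ can be computed in one pass in expected time $O(\mathrm{nnz})$. For every $\mu$-bounded norm there is a seminorm $N$, computable in time polynomial in $r$, such that for every $X,Y$, with probability at least $0.99$, $(S,N)$ is a convex weak $(\alpha,\varepsilon)$-sketch with
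$$\alpha=1+\varepsilon+O\!\left(\frac{\log(dL/\varepsilon)}{\lambda}+\frac{L}{\lambda^2}\right).$$
In particular,

1. a $(1+\varepsilon)$-approximation is obtained with $r=\mu^4(dL/\varepsilon)^{O(1/\varepsilon)}2^{O(\sqrt{L/\varepsilon})}$;
2. for constant $\mu,d$ and any $r\ge L^C$, an $O(1+\log n/\log^2r)$-approximation is obtained with $r$ rows.

The second item is optimal.

**Theorem 2.** For every $r\ge\log n$ there is a $4$-bounded norm on $\mathbb R^n$ with the following property. Let $S\in\mathbb R^{r\times n}$ and $N:\mathbb R^r\to\mathbb R$ be drawn jointly, independently of the input, and let $\alpha\ge1$. Either of the following implies $\alpha=\Omega(\log n/\log^2r)$.

1. $N$ is a seminorm, and for every instance with $d=1$, with probability at least $0.99$ all minimizers of $N(SX\beta-SY)$ are $\alpha$-approximate solutions.
2. $N$ is convex, and for every $z$, with probability at least $0.95$ we have $\|z\|\le N(Sz)\le\alpha\|z\|$.

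Without convexity the size is polynomial in all parameters.

**Theorem 3.** There is a distribution over matrices $S$ with $(\mu dL/\varepsilon)^{O(1)}$ rows, applicable in one pass in expected time $O(\mathrm{nnz})$, with the following property. Given $S[X,Y]$ and any $\mu$-bounded norm, one can compute in time $(\mu dL/\varepsilon)^{O(1)}$ a $(1+\varepsilon)$-approximate solution and a $(1\pm\varepsilon)$-estimate of its loss, with probability at least $0.9$.

If the rows may be chosen depending on the data, the dependence on $\mu$ is quadratic.

**Theorem 4.** For every $\mu$-bounded norm, a $(1+\varepsilon)$-approximate solution can be computed with probability at least $0.9$ in time $O(L^2\,\mathrm{nnz})+\mu^2(dL/\varepsilon)^{O(1)}$. The algorithm solves a convex problem on $\mu^2(dL/\varepsilon)^{O(1)}$ weighted rows, whose choice depends on the norm only through $\mu$.

**Corollary 2.3.** There is $P=(dL/\varepsilon)^{O(1)}$ such that every symmetric norm satisfies at least one of the following. It admits $(1+\varepsilon)$-approximate regression in time $O(L^2\,\mathrm{nnz}+n+P)$, or
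$$\|z\|_\infty\le\|z\|/\varphi(1)\le P^{5/2}\|z\|_\infty\quad\text{for all }z.$$

**Technical description of the sketch.** Each row $i$ independently draws $g_i\in\{0,\dots,H\}$ with $\Pr[g_i\ge h]=2^{-h}$. Level $h$ contains the rows $U_h=\{i:g_i\ge h\}$. The matrix $S_h$ adds each row of $U_h$, with a random sign, to one of $B$ random buckets. We stack $S_0,\dots,S_H$ to obtain $S$. Each column has fewer than two non-zero entries in expectation. If the value of $B$ in Assumption A.3 exceeds $n$, we instead give every row its own bucket.

## 3 High level description of the analysis

Level $h$ provides the estimate
$$f_h(t)=(S_hz)^*(t/2^h)$$
of $z^*(t)$. It is accurate for $t\ge K2^h$, where $K=O(dL/\varepsilon^2)$, up to a factor $1\pm\varepsilon$ in the rank and a small additive error. This holds for all $z\in E$ simultaneously.

**Contraction bounds.** To estimate $T_k(z)$, we choose an increasing chain of levels and split the ranks $(0,k]$ into consecutive intervals, one for each level. Integrating each $f_h$ over its interval gives a two-sided approximation. This estimate is not convex, because it omits the largest buckets of a level. Extending every integral down to zero makes it convex and can only increase it.

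**Dilation bounds.** The extension counts the top $K$ buckets of every positive level in the chain a second time. We average over $\lambda$ chains, each using every $\lambda$-th level, so each such term receives weight $1/\lambda$. A row of rank $i$ contributes to these terms only when $2^h$ lies between $i/(2K)$ and $O(Li)$. Its total weight has a logarithmic mean and a tail of order $1/s$. Truncation and Chebyshev's inequality then control all $k$ together.

**Extensions.** For Theorem 3 we keep the two-sided estimate. It is close enough to the true convex loss to support finite difference gradient descent after preconditioning. For Theorem 4 we assign each row to a single level in advance, so that nothing is counted twice.

The appendix contains the complete proofs.

## 4 Conclusion

Regression under every $\mu$-bounded symmetric norm admits a one-pass $(1+\varepsilon)$-approximation in time $O(\mathrm{nnz})+\mathrm{poly}(\mu d\log(n)/\varepsilon)$. For constant $\mu$, $d$ and $\varepsilon$, requiring a convex estimator raises the worst-case sketching dimension to $2^{\Theta(\sqrt{\log n})}$. We have not optimized the polynomial factors. It remains open whether the dependence on $\varepsilon$ in Theorem 1 is optimal, and whether the norms in the second case of Corollary 2.3 admit $(1+\varepsilon)$-approximate regression in input sparsity time.

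## A Omitted details from Section 2

We use Ky Fan dominance (Bhatia, 1997, Chapter IV): if $T_k(y)\le T_k(z)$ for all $k\in[n]$, then $\|y\|\le\|z\|$ for every symmetric norm.

Let $b_k$ and $m_k$ be the maximum and the median of the norm on the Euclidean unit sphere of $\mathbb R^k\subseteq\mathbb R^n$. By definition, $\mathrm{mmc}=\max_kb_k/m_k$.

**Lemma A.1.** For a $\mu$-bounded norm, $\varphi(k)$ is non-decreasing, $\varphi(k)/k$ is non-increasing, and for $k\in[n]$
$$\frac{T_k(z)}k\le\frac{\|z\|}{\varphi(k)},\qquad\Big(\frac1k\sum_{i>k}(z_i^*)^2\Big)^{1/2}\le\mu\sqrt L\,\frac{\|z\|}{\varphi(k)}.$$
The least valid $\mu$ is within a factor $O(\sqrt L)$ of mmc.

*Proof.* Monotonicity of $\varphi$ follows from dominance. The vector $(T_k(z)/k)\mathbf 1_k$ is dominated by $z$, which gives the first inequality. Applying it to $z=\mathbf 1_j$ with $j\le k$ shows that $\varphi(k)/k$ is non-increasing. For $i>k$ we have
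$$z_i^*\le\|z\|/\varphi(i)\le\mu\sqrt{k/i}\,\|z\|/\varphi(k).$$
Summing the squares gives the second inequality.

For $k\le k'$ we have $\varphi(k)/\sqrt k\le b_{k'}$. Most unit vectors in $\mathbb R^{k'}$ have all entries bounded by $C\sqrt{L/k'}$, so $m_{k'}\le C\sqrt L\,\varphi(k')/\sqrt{k'}$. Thus the norm is $O(\sqrt L\,\mathrm{mmc})$-bounded.

Conversely, for a unit vector $z\in\mathbb R^k$, Cauchy–Schwarz gives
$$\|z\|\le\sum_{j:\,2^j\le k}z^*_{2^j}\varphi(2^j)\le C\mu\sqrt L\,\varphi(k)/\sqrt k.$$
Also $\|z\|\ge\|z\|_1\varphi(k)/k$, so $m_k=\Omega(\varphi(k)/\sqrt k)$. ∎

Next we turn estimates of the $T_k$ into an estimate of the norm. Let $\mathcal K=\{\lceil(1+\varepsilon)^j\rceil:j\ge0\}\cap[n]$. For non-negative numbers $G=(G_k)_{k\in\mathcal K}$, let $\bar G$ be the least non-decreasing concave function on $[0,n]$ with $\bar G(0)=0$ and $\bar G(k)\ge G_k$ on $\mathcal K$. Its increments $\bar G(i)-\bar G(i-1)$ form a sorted vector $y(G)$ with $O(L/\varepsilon)$ steps. Define $\Psi(G)=\|y(G)\|$.

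**Lemma A.2.** If each $G_k$ is a seminorm of some vector, then so is $\Psi(G)$. Moreover, for $z,v\in\mathbb R^n$ and $a\ge0$:

1. if $G_k\le aT_k(z)+T_k(v)$ on $\mathcal K$, then $\Psi(G)\le a\|z\|+\|v\|$;
2. if $G_k\ge aT_k(z)-T_k(v)$ on $\mathcal K$, then $\Psi(G)\ge a\|z\|/(1+\varepsilon)-\|v\|$.

*Proof.* We have $T_k(y(G))=\bar G(k)$, and $T_k$ is additive on non-negative sorted vectors. The map $G\mapsto\bar G$ is monotone, positively homogeneous and subadditive. By dominance, so is $\Psi$. This proves the first claim.

In item 1, the upper bound is concave and non-decreasing in $k$, so it also bounds $\bar G$. Hence $az^*+v^*$ dominates $y(G)$.

In item 2, for $k\in[n]$ choose $k'\in\mathcal K$ with $k'\le k\le(1+\varepsilon)k'$. Then
$$T_k(y(G)+v^*)\ge aT_{k'}(z)\ge aT_k(z)/(1+\varepsilon).$$
Dominance and the triangle inequality finish both cases. ∎

**Assumption A.3.** We set $K=\lceil CDL/\varepsilon^2\rceil$ and $\Gamma=C\mu DL^{3/2}$. Given an integer *width* $M\ge2K$, we set
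$$\eta=\frac{\varepsilon}{(H+1)M},\qquad\gamma=\frac{\eta}{C\Gamma\sqrt D\,L},\qquad B=\left\lceil\frac{CLD^2}{\gamma^4}\right\rceil .$$

The sketch thus has $\mu^4(MdL/\varepsilon)^{O(1)}$ rows. For a given norm and vector $z$, define the error of level $h$ and the error vector by
$$\nu_h=\frac{\eta\|z\|}{\varphi(2^h)},\qquad v=\sum_{h=0}^H\nu_h\mathbf 1_{\min(n,M2^h)}.$$
Since $\varphi(k)/k$ is non-increasing, for $k\le n$ we have
$$\|v\|\le\varepsilon\|z\|,\qquad T_k(v)=\sum_h\nu_h\min(k,M2^h).\tag{1}$$

## B Analysis for a single level

### B.1 Subsampling

The first lemma allows unequal weights, which we need for Theorem 4.

**Lemma B.1.** Fix $h$, a set $J\subseteq[n]$ and integers $0\le h_i\le h$ for $i\in J$, independently of the $g_i$. Let $\hat z$ contain $2^{h_i}$ copies of $z_i$ for each $i\in J$ with $g_i\ge h_i$. With probability at least $1-n^{-10}$, for all $z\in E$ and $t\ge K2^h$,
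$$z_J^*((1+\varepsilon)t)\le\hat z^*(t)\le z_J^*((1-\varepsilon)t).$$

*Proof.* Consider the sets $I=\{i\in J:|z_i|>\theta\}$ with $z\in E$ and $\theta\ge0$. They are determined by the signs of the $2n$ linear forms $z_i\pm\theta$ in at most $D+1$ variables. Hence there are $n^{O(D)}$ of them.

The number $c(I)$ of entries of $\hat z$ coming from $I$ has mean $|I|$ and is a sum of independent variables in $[0,2^h]$. Bernstein's inequality gives
$$|c(I)-|I||\le\tfrac\varepsilon4\max(|I|,K2^h)$$
with failure probability $2e^{-\Omega(\varepsilon^2K)}$. We take a union bound over $I$.

Note that $u^*(t)>\theta$ if and only if at least $t$ entries of $u$ exceed $\theta$ in absolute value. If $|I|\ge(1+\varepsilon)t$, then $c(I)\ge t$. If $|I|<(1-\varepsilon)t$, then $c(I)<t$. These implications give the two inequalities. ∎

**Lemma B.2.** With probability at least $0.999$, for all $h$, all $z\in E$ and all $\mu$-bounded norms,
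$$\|z_{U_h}\|_2+\|S_hz\|_2\le\Gamma\|z\|/\varphi(2^h).$$

*Proof.* Define the auxiliary norm
$$\rho_h(z)=\inf_{z=z'+z''}\big(2^{-h}\|z'\|_1+2^{-h/2}\|z''\|_2\big).$$
We have $\mathbb E\|z'_{U_h}\|_2\le2^{-h}\|z'\|_1$ and $\mathbb E\|z''_{U_h}\|_2\le2^{-h/2}\|z''\|_2$. Also $\mathbb E[\|S_hz\|_2\mid U_h]\le\|z_{U_h}\|_2$. So the left side of the lemma is a seminorm in $z$ with expectation at most $2\rho_h(z)$.

Take an Auerbach basis of $(E,\rho_h)$. Its vectors have $\rho_h$-norm one, and the coefficients of any $z\in E$ are at most $\rho_h(z)$ in absolute value. By Markov's inequality, the seminorm summed over this basis is at most $2000D(H+1)$, except with probability $0.001/(H+1)$. In that case it is at most $2000D(H+1)\rho_h(z)$ on all of $E$.

Finally, let $z'$ consist of the $2^h$ largest entries of $z$. Lemma A.1 gives $\rho_h(z)\le(1+\mu\sqrt L)\|z\|/\varphi(2^h)$. ∎

### B.2 Heavy hitters

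We isolate the rows of large leverage, following Clarkson and Woodruff (2013).

**Lemma B.3.** With probability at least $0.999$, for all $h$, all $z\in E$ and all $j$,
$$|(S_hz)^*_j-(z_{U_h})^*_j|\le(\eta/\Gamma)\|z_{U_h}\|_2 .$$

*Proof.* We may assume $B\le n$, since otherwise the left side is zero. Fix $U_h$, and let $q_i$ be the rows of a matrix whose columns are an orthonormal basis of $\{z_{U_h}:z\in E\}$. Call $i$ heavy if $\|q_i\|_2>\gamma$, and light otherwise. There are at most $D/\gamma^2$ heavy rows. By the choice of $B$, they occupy distinct buckets except with probability $1/(CL)$.

Fix a bucket and one coordinate of the signed sum of the light $q_i$ in it. This is a sum of independent centered variables bounded by $\gamma$, with total variance at most $1/B\le\gamma^2$. By Bernstein's inequality it is $O(\gamma L)$, except with probability $n^{-10}$. We take a union bound over coordinates, buckets and levels.

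Now the light rows contribute $O(\gamma\sqrt DL)\|z_{U_h}\|_2$ to each bucket, and each light entry of $z_{U_h}$ is at most $\gamma\|z_{U_h}\|_2$ in absolute value. Sorting absolute values does not increase $\ell_\infty$ distances. Hence both sorted sequences are within $O(\gamma\sqrt DL)\|z_{U_h}\|_2$ of the sorted heavy entries. The choice of $\gamma$ completes the proof. ∎

**Lemma B.4.** With probability at least $0.997$, the conclusions of Lemmas B.2 and B.3 hold, and for all $z\in E$ and all $\mu$-bounded norms,
$$z^*((1+\varepsilon)t)-\nu_h\le f_h(t)\le z^*((1-\varepsilon)t)+\nu_h\tag{2}$$
whenever $t\ge K2^h$, or $h=0$ and $t>0$.

*Proof.* By Lemmas B.2 and B.3, $f_h(t)$ is within $\nu_h$ of $(z_{U_h})^*(t/2^h)$ for every $t>0$. For $h=0$ the latter equals $z^*(t)$. For $h\ge1$ apply Lemma B.1 with $J=[n]$ and $h_i=h$. ∎

## C The convex estimator

### C.1 Contraction bounds

A *chain for $k$* is a sequence of levels $0=h_0<\dots<h_m$ whose break points
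$$t_0=0,\qquad t_j=K2^{h_j}\ \ (1\le j\le m),\qquad t_{m+1}=k$$
are increasing and satisfy $t_{j+1}\le M2^{h_j}$. Its *stitched estimate* is $\sum_j\int_{t_j}^{t_{j+1}}f_{h_j}(t)\,dt$.

**Lemma C.1.** If (2) holds, then the stitched estimate of every chain for $k$ lies between
$$\frac{T_k(z)}{1+\varepsilon}-T_k(v)\qquad\text{and}\qquad\frac{T_k(z)}{1-\varepsilon}+T_k(v).$$

*Proof.* Integrate (2) over the intervals of the chain, using $\int_0^kz^*(at)\,dt=T_{ak}(z)/a$. The interval of level $h$ has length at most $\min(k,M2^h)$. By (1), the errors sum to at most $T_k(v)$. ∎

For the rest of this section, let $b=2^\lambda$ and $M=2Kb^2$. For a shift $\sigma\in\{1,\dots,\lambda\}$ and $k\in\mathcal K$, take level $0$ together with those levels $h\in\{\sigma,\sigma+\lambda,\dots\}$ that satisfy
$$2Kb2^h\le k.\tag{3}$$
This is a chain for $k$. Indeed, consecutive levels differ by at most $\lambda$, and the failure of (3) at the next candidate level gives $k<2Kb^22^{h_m}$.

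With $h_j,t_j$ referring to the chain for $(\sigma,k)$, define
$$G_k=\frac1\lambda\sum_{\sigma=1}^\lambda\sum_j\int_0^{t_{j+1}}f_{h_j}(t)\,dt,\qquad N(Sz)=\Psi(G).$$
Each integral equals $2^{h_j}T_{t_{j+1}/2^{h_j}}(S_{h_j}z)$. By Lemma A.2, these formulas define a seminorm $N$ on $\mathbb R^r$.

Since $G_k$ is at least the average of the stitched estimates, Lemmas C.1 and A.2 and (1) give
$$N(Sz)\ge(1-3\varepsilon)\|z\|\qquad\text{for all }z\in E.\tag{4}$$

### C.2 Dilation bounds

Before hashing, the part of level $h\ge1$ that is counted twice is $O_h=2^hT_K(z_{U_h})$.

**Lemma C.2.** Fix $z$. With probability at least $0.997$, for all $k\in[n]$,
$$\sum_{h\ge1\text{ satisfying (3)}}O_h\le O\big(\log(KL)+L/\lambda\big)\,T_k(z).$$

*Proof.* Assume $z\ne0$, and order the rows so that $|z_1|\ge|z_2|\ge\dots$. Each of the following events fails with probability at most $0.001$.

- For all $i$ we have $2^{g_i}\le CLi$. This follows from $\Pr[2^{g_i}>s]\le1/s$ and a union bound.
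- Whenever $2K2^h\le n$, the set $U_h$ contains at least $K$ of the first $2K2^h$ rows. This follows from the Chernoff bound.

Let $w_i$ be the sum of $2^h$ over all levels $h\le g_i$ with $i/(2K)\le2^h\le CLi$. The $w_i$ are independent. There are at most $Z=O(\log(KL))$ levels in this range, each contributing $1$ in expectation, so $\mathbb Ew_i\le Z$. Since $w_i\le2^{g_i+1}$, we also have $\Pr[w_i>s]\le2/s$.

Fix $j\in[n]$ and $\Theta>0$, and put $T=T_j(z)$ and $V_i=|z_i|w_i$. The probability that $V_i>\Theta T$ for some $i\le j$ is at most $2/\Theta$. Furthermore,
$$\sum_{i\le j}\mathbb E\min(V_i,\Theta T)^2=\sum_{i\le j}\int_0^{\Theta T}2s\Pr[V_i>s]\,ds\le4\Theta T^2 .$$
Chebyshev's inequality for the truncated variables now shows that
$$\sum_{i\le j}V_i\le(Z+\Theta)T_j(z)\tag{5}$$
fails with probability at most $6/\Theta$. With $\Theta=6000(L/\lambda+1)$, it holds for all powers $j\le n$ of $b$, except with probability $0.001$.

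Given $k$, let $j$ be the largest power of $b$ that is at most $k$. If $h$ satisfies (3), the second event shows that $O_h$ involves only rows $i\le2K2^h\le k/b<j$. By the first event, the weight $2^h$ of each such row is included in $w_i$. The sum in the lemma is therefore at most $\sum_{i\le j}V_i$. Now apply (5) and $T_j(z)\le T_k(z)$. ∎

### C.3 Proof of Theorem 1

Assume Lemma B.4, and Lemma C.2 for $z=z^\circ$. Together they hold with probability at least $0.99$. The contraction bound is (4).

For a positive level $h$ of a chain, extending its integral to zero adds
$$\int_0^{K2^h}f_h(t)\,dt\le O_h+K2^h\nu_h.$$
Within a chain, the second terms sum to at most $T_k(v)$. Each positive level satisfying (3) belongs to exactly one of the $\lambda$ chains. Lemmas C.1 and C.2 thus give
$$G_k\le\left(\frac1{1-\varepsilon}+O\Big(\frac{\log(KL)}\lambda+\frac L{\lambda^2}\Big)\right)T_k(z^\circ)+2T_k(v).$$
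Lemma A.2 and (1) give the claimed $\alpha$, after rescaling $\varepsilon$ by a constant. The number of rows follows from Assumption A.3. Evaluating $N$ requires only sorting, prefix sums, a concave majorant and one oracle call.

For item 1, take $\lambda=\lceil C(\log(dL/\varepsilon)/\varepsilon+\sqrt{L/\varepsilon})\rceil$ and rescale $\varepsilon$ again. For item 2, fix $\varepsilon$ and take $\lambda$ to be a small constant multiple of $\log r$. ∎

## D Sketches and samples of polynomial size

In this section $M=2K$. For each $k$ we use the *full chain*, which consists of level $0$ and all levels $h\ge1$ with $K2^h<k$.

### D.1 Proof of Theorem 3

Let $G_k$ be the stitched estimate of the full chain, and put $F(Sz)=\Psi(G)$. By Lemmas B.4, C.1 and A.2, with probability at least $0.997$,
$$F(Sz)=(1\pm3\varepsilon)\|z\|\qquad\text{for all }z\in E.\tag{6}$$
We keep two independent copies of the sketch. The first has accuracy $1/10$. The second has an accuracy $\varepsilon'$ chosen below.

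**Preconditioning.** From the first copy, define
$$Q(z)^2=\sum_h\varphi(2^h)^2\|S_hz\|_2^2.$$
Lemma B.2 gives $Q(z)\le\sqrt{H+1}\,\Gamma\|z\|$. Also $G_k\le\sum_h\|S_hz\|_2\min(k,M2^h)$, so Lemma A.2 gives
$$\|z\|\le2F(Sz)\le2M\sqrt{H+1}\,Q(z).$$
After rescaling $Q$, we have $Q(z)\le\|z\|\le\kappa Q(z)$ on $E$, with $\kappa=\mu(dL)^{O(1)}$.

Let $z_0$ be the residual minimizing $Q$, and put $q=Q(z_0)$. If $q=0$ we are done. Otherwise let $V$ be a $Q$-orthonormal basis of the column span of $X$. The coefficients of $z_0$ and $V$ in terms of $[X,Y]$ can be computed from the sketch. Define
$$f(y)=\frac{\|z_0+\kappa qVy\|}{\kappa^2q}.$$
This function is convex and $1$-Lipschitz, and its minimum is at least $\kappa^{-2}$. By orthogonality, $Q(z^\circ-z_0)\le Q(z^\circ)\le\|z_0\|\le\kappa q$. So $f$ has a minimizer in the unit ball. On the ball of radius two we have $f\le3$. By (6), the second copy evaluates $f$ everywhere on this ball with additive error at most $9\varepsilon'$.

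**Optimization.** It is known that such approximate evaluations suffice (Belloni et al., 2015). We give a short argument by smoothing, in the manner of Flaxman et al. (2005).

Put $\xi=\varepsilon/(100\kappa^2)$ and $s=\xi/(4\sqrt d)$. Let $f_s(y)=\mathbb Ef(y+su)$, where $u$ has independent coordinates uniform in $[-1,1]$. Then $f_s$ is convex and $f\le f_s\le f+\xi/4$. Let $u^{j\pm}$ be $u$ with coordinate $j$ replaced by $\pm1$. The quotient
$$\frac{f(y+su^{j+})-f(y+su^{j-})}{2s}$$
lies in $[-1,1]$ and has expectation $\partial_jf_s(y)$. For $\varepsilon'=\xi^2/(Cd)$, using the approximate values changes this gradient estimate by at most $\xi/8$ in Euclidean norm.

Run projected stochastic gradient descent on the unit ball for $Cd/\xi^2$ steps and average the iterates. The expected gap to $\min f$ is at most $\xi/2$ from the usual regret bound, plus $\xi/4$ from the gradient errors, plus $\xi/4$ from smoothing. By Markov's inequality, with probability $0.99$ the gap is at most $100\xi\le\varepsilon\min f$. The loss of the solution is estimated by (6). Since $1/\varepsilon'=(\mu dL/\varepsilon)^{O(1)}$, the size and time bounds follow. ∎

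### D.2 Proof of Theorem 4

**Choosing the rows.** Draw an independent copy $U_h'$ of the levels, and assume Lemma B.2 for it. Define the generalized leverage scores
$$\tau_{ih}=\sup_{z\in E}\frac{z_i^2}{\|z_{U_h'}\|_2^2}\in[0,\infty],\qquad\text{where }0/0=0.$$
With probability $0.99$, estimates $\tau_{ih}\le\tilde\tau_{ih}\le4\tau_{ih}$ for all $i,h$ can be computed in time $O(L^2\,\mathrm{nnz})+(dL)^{O(1)}$ (Clarkson and Woodruff, 2013; Cohen et al., 2015). For each level, one compresses the sampled matrix by a sparse $\ell_2$ subspace embedding and multiplies its pseudoinverse by $O(L)$ Gaussian columns. Infinite scores are detected with a random vector from its kernel.

Put $\zeta=\eta/\Gamma$. Let $h_i$ be the least $h$ with $\tilde\tau_{ih}\ge\zeta^2$, or $\infty$ if there is none. Keep row $i$, with weight $2^{h_i}$, if $g_i\ge h_i$.

**Size.** Let $\tau'_{ih}\ge\tau_{ih}$ be the score with respect to $U_h'\setminus\{i\}$. It is independent of the event $i\in U_h'$. If that event occurs and $\tau'_{ih}\ge\zeta^2/4$, then the ordinary leverage score of $i$ within $U_h'$ is $\tau'_{ih}/(1+\tau'_{ih})\ge\zeta^2/8$. Ordinary leverage scores sum to at most $D$. Hence
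$$2^{-h}\,\mathbb E\,|\{i:\tau'_{ih}\ge\zeta^2/4\}|\le8D/\zeta^2 .$$
Summing over $h$ and using Markov's inequality, with probability $0.99$ we keep $O(LD/\zeta^2)=\mu^2(dL/\varepsilon)^{O(1)}$ rows.

**Accuracy.** Let $\hat z$ contain $2^{h_i}$ copies of $z_i$ for every kept row. Fix $h$ and put $J=\{i:h_i\le h\}$. Every row outside $J$ satisfies
$$|z_i|\le\zeta\|z_{U_h'}\|_2\le\nu_h.$$
Removing these rows therefore decreases each of $z^*$ and $\hat z^*$ by at most $\nu_h$. Lemma B.1 now gives (2) with $\hat z^*$ in place of $f_h$. For $h=0$ it holds for all $t>0$, because all rows of $J$ are kept with weight one.

Lemma C.1 thus applies to $G_k=T_k(\hat z)$. By Lemma A.2, $\Psi(G)$ is a seminorm of the kept entries, and it equals $(1\pm3\varepsilon)\|z\|$ on $E$.

**Optimization.** The value $\Psi(G)/\varphi(1)$ lies between $\|\hat z\|_\infty$ and $n\|\hat z\|_\infty$. So the Euclidean norm of the kept entries preconditions this seminorm as in Section D.1, with $\kappa=n^{O(1)}$. We can evaluate the seminorm exactly. A convex $1$-Lipschitz function with an evaluation oracle can be minimized over the unit ball to error $\xi$ with $\mathrm{poly}(d,\log(1/\xi))$ evaluations and operations (Grötschel et al., 1988, Section 4.3). Each evaluation costs $\mu^2(dL/\varepsilon)^{O(1)}$. Rescaling $\varepsilon$ proves the theorem. ∎

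### D.3 Proof of Corollary 2.3

Let $\mu$ be minimal. It can be found up to a constant factor from the values of $\varphi$ at powers of two. Let $P$ be the polynomial factor in Theorem 4. If $\mu^2P\le n$, the first case holds.

Otherwise there are $k\le k'$ with $k'\varphi(k)^2/(k\varphi(k')^2)>n/P$. This implies $k<P$, $k'>n/P$ and $\varphi(k')<\sqrt P\varphi(k)$. By Lemma A.1,
$$\varphi(n)\le P\varphi(k')\le P^{3/2}\varphi(k)\le P^{5/2}\varphi(1).$$
The second case follows from $\varphi(1)\|z\|_\infty\le\|z\|\le\varphi(n)\|z\|_\infty$. ∎

## E Lower bound

### E.1 The norm

Let $R$ be the least power of two with $R\ge(8r)^4$. Put
$$W=\left\lfloor\frac{\log(n/2)}{\log(4R)}\right\rfloor,\qquad k_w=(4R)^w,\qquad A=\frac W{8(\log R+1)}.$$
If $A<24$, then $\log n/\log^2r=O(1)$ and Theorem 2 is trivial. So assume $A\ge24$. Then $A=\Theta(\log n/\log^2r)$ and $A\le\log n\le R^{1/4}$. Define
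$$\|z\|=\max\Big\{2^{-W}\|z\|_1,\ \max_{1\le w<W}2^{-w}T_{k_w}(z)\Big\}.$$

Choose disjoint blocks of coordinates of sizes $k_1,\dots,k_W$. They fit because $2k_W\le n$. Split block $w$ into $R$ groups of size $4k_{w-1}$. Let $e_{wj}$ be the multiple of the indicator of group $j$ that has $\ell_1$ norm $2^w$. Call $\sum_jc_je_{wj}$ a *unit combination in block $w$* if $\sum_j|c_j|=1$.

**Lemma E.1.** The norm is $4$-bounded. Every unit combination has norm at least $1$. A sum of one unit combination from each block has norm at most $3$.

*Proof.* For $k\in[n]$, let $w$ be the least index in $\{1,\dots,W-1\}$ with $k\le k_w$, or $W$ if there is none. Then $k2^{-w}\le\varphi(k)\le2k2^{-w}$.

Let $k'\ge k$ have index $w'$. If $w'>w$, then $k'>k_{w'-1}\ge4^{w'-w-1}k$. In all cases, therefore, $\sqrt{k'}2^{-w'}\ge\sqrt k2^{-w-1}$. This gives $\varphi(k)/\sqrt k\le4\varphi(k')/\sqrt{k'}$.

A unit combination $x_w$ has support size at most $k_w$ and $\ell_1$ norm $2^w$, so $\|x_w\|\ge1$. Its entries are at most $2^w/(4k_{w-1})$ in absolute value. Hence $T_{k_j}(x_w)\le2^w4^{j-w}$ for $w>j$, and
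$$T_{k_j}\Big(\sum_wx_w\Big)\le\sum_{w\le j}2^w+\sum_{w>j}2^w4^{j-w}\le3\cdot2^j .$$
Finally, $\|\sum_wx_w\|_1\le2^{W+1}$. ∎

### E.2 Dense and sparse vectors

We use two independent random vectors. All signs are independent and uniform.

- The *dense* vector is $u=R^{-1}\sum_j\pm e_{wj}$, for a uniformly random block $w$.
- The *sparse* vector is $x=\sum_wx_w$. Independently for each block, draw $t\in\{0,\dots,\log R\}$ uniformly and then a uniform set $J_w\subseteq[R]$ of size $2^t$. Put $x_w=2^{-t}\sum_{j\in J_w}\pm e_{wj}$.

By Lemma E.1, $\|u\|\ge1$ and $\|x\|\le3$.

**Lemma E.2.** Fix $S\in\mathbb R^{r\times n}$ and a seminorm $N$ on $\mathbb R^r$. If $\Pr[N(Su)\ge1]\ge0.85$, then $\Pr[N(Sx)\ge A]\ge1/4$.

*Proof.* At least $0.7W$ blocks satisfy $\Pr[N(Su)\ge1\mid w]\ge1/2$. Fix one of them and put $a_j=N(Se_{wj})$. Call $j$ large if $a_j>R^{1/4}$.

By John's theorem, applied modulo the kernel of $N$, there is a Euclidean seminorm $|\cdot|$ with $|\cdot|\le N\le\sqrt r|\cdot|$. Thus the part $u'$ of $u$ formed by the indices that are not large satisfies
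$$\mathbb E\,N(Su')\le\frac{\sqrt r}R\big(R\cdot R^{1/2}\big)^{1/2}\le\frac18 .$$
By Markov's inequality, some choice of signs has both $N(Su)\ge1$ and $N(Su')\le1/2$. The triangle inequality gives
$$\sum_{j\text{ large}}a_j\ge R/2.\tag{7}$$

Say that the block is *hit* if some $j\in J_w$ has $a_j\ge A2^t$. Put $n_t=|\{j:a_j\ge A2^t\}|$. Given $t$, the block is hit with probability at least
$$1-(1-n_t/R)^{2^t}\ge\tfrac12\min(1,2^tn_t/R).$$

If $2^tn_t\ge R$ for some $t$, the block is hit with probability at least $1/(2(\log R+1))$. Otherwise $n_{\log R}=0$, so each large $a_j$ lies in an interval $[A2^t,A2^{t+1})$ with $0\le t<\log R$. Then (7) gives $\sum_t2^tn_t/R\ge1/(4A)$. In both cases the block is hit with probability at least
$$\frac1{8A(\log R+1)}=\frac1W .$$

By independence, some block is hit with probability at least $1-e^{-0.7}>1/2$. Condition on the sets $J_w$, and fix an index responsible for a hit. Flipping its sign changes $x$ to a vector $x'$ with the same distribution, and $N(Sx)+N(Sx')\ge2A$. So $N(Sx)\ge A$ with conditional probability at least $1/2$. ∎

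### E.3 Proof of Theorem 2

**Item 1.** Consider the random instance with $d=1$ whose residual is
$$z(\beta)=(1-\beta)x+\beta(A/4)u.$$
Its optimum is at most $3$. For $\beta\ge1/2$, we have $\|z(\beta)\|\ge\beta(A/4-3)\ge A/16$.

Fix $(S,N)$ and let $m$ be a $0.15$-quantile of $N(Su)$. If $m=0$, then $\beta=1$ is a minimizer with probability at least $0.15$. Otherwise rescale $N$ so that $m=1$. By Lemma E.2 and independence, $N(Su)\le1$ and $N(Sx)\ge A$ hold together with probability at least $0.15/4$. On this event, for every $\beta<1/2$,
$$N(Sz(\beta))\ge A\big(|1-\beta|-|\beta|/4\big)>A/4\ge N(Sz(1)).$$

So for each $(S,N)$, with probability greater than $0.03$ some minimizer has loss at least $A/16$. Averaging over $(S,N)$, the same holds for some fixed instance. Therefore $\alpha\ge A/48$.

**Item 2.** For each outcome $(S,N)$, the set
$$\mathcal C=\{y\in\mathbb R^r:N(y)\le3\alpha\text{ and }N(-y)\le3\alpha\}$$
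is closed, convex and symmetric. Apply the guarantee to $x$, $-x$ and $4\alpha u$. By averaging, there is an outcome for which
$$\Pr[Sx\notin\mathcal C]+\Pr[4\alpha Su\in\mathcal C]\le0.15 .$$

In particular $\mathcal C$ is non-empty. Since $u$ takes finitely many values, we may add a small ball to $\mathcal C$ without including any further value of $4\alpha Su$. Let $N'$ be $4\alpha$ times the gauge of the enlarged set. This is a seminorm with
$$\Pr[N'(Su)\ge1]\ge0.85\qquad\text{and}\qquad\Pr[N'(Sx)\le4\alpha]\ge0.85.$$
Lemma E.2 forces $4\alpha\ge A$. ∎
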